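\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\wn}{\widetilde\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A concavity property of $p$-harmonic functions]
{A concavity property of $p$-harmonic functions and its application to the mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hirsch--Miao--Tam inequalities between the mass
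of an asymptotically flat $3$-manifold and the $p$-capacitary potential of its
boundary. The underlying monotonicity theorem and all equality cases are
included. The monotonicity follows from the concavity of one function, proved
by one test function computation. The mass is recovered from the degree of a
Gauss map.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

One can bound the mass of an asymptotically flat $3$-manifold from below by
following a family of surfaces from the boundary to infinity. Huisken and
Ilmanen \cite{HI} did so with the weak inverse mean curvature flow. Later,
Agostiniani--Mazzieri--Oronzio \cite{AMO} and Miao \cite{Miao} found monotone
quantities on the level sets of harmonic functions. These were carried over to
$p$-harmonic functions by Agostiniani--Mantegazza--Mazzieri--Oronzio
\cite{AMMO} and by Hirsch--Miao--Tam \cite{HMT}, respectively.

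For $p\ne2$ there are two main difficulties. A $p$-harmonic function is not
smooth enough for Sard's theorem to apply, and the limits of the monotone
quantities have to be compared with the mass. The purpose of this paper is to
settle each of these points by a short argument, and so to reprove the main
results of \cite{HMT}.

Throughout, $1<p<3$, and we assume:
\begin{enumerate}
\item[($*$)] $(M,g)$ is a complete, connected, noncompact, orientable
$3$-manifold with scalar curvature $\cS\ge0$, its boundary $\p M$ is smooth,
compact and connected, and $H_2(M,\p M)=0$.
\end{enumerate}
We call $(M,g)$ asymptotically flat if, outside a compact set, it is the
exterior of a ball in $\R^3$ with $g_{ij}=\delta_{ij}+O_2(|x|^{-\sigma})$ for
some $\sigma>\frac12$. Whenever the ADM mass
\[
\m=\frac1{16\pi}\lim_{R\to\infty}\int_{|x|=R}(g_{ij,i}-g_{ii,j})
\frac{x^j}{|x|}\,d\sigma_e
\]
appears, $\cS$ is assumed to be integrable. Let $u$ be a weak solution of
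\begin{equation}\label{e-u}
\dv(|\nabla u|^{p-2}\nabla u)=0\ \text{ in }M,\qquad
u=0\ \text{ on }\p M,\qquad u\to1\ \text{ at infinity}.
\end{equation}
The $p$-capacity of $\p M$ is then $C_p=\int_{\p M}|\nabla u|^{p-1}$, and we put
\[
a=\frac{3-p}{p-1},\qquad c=\frac1a\Big(\frac{C_p}{4\pi}\Big)^{\frac1{p-1}}.
\]

\begin{thm}\label{t-mass}
Let $(M,g)$ be asymptotically flat and satisfy $(*)$. Let $H$ be the mean
curvature of $\p M$ with respect to $\nabla u/|\nabla u|$. Then
\begin{align}
4\pi+\int_{\p M}|\nabla u|H&\ge a^{-2}(1+2a)\int_{\p M}|\nabla u|^2,
\label{e-m1}\\
c^{\frac1a}\Big(8\pi-a^{-1}\int_{\p M}|\nabla u|H\Big)&\le4\pi(5-p)\m,
\label{e-m2}\\
c^{\frac1a}\Big(4\pi-a^{-2}\int_{\p M}|\nabla u|^2\Big)&\le4\pi(3-p)\m.
\label{e-m3}
\end{align}
Equality in any one of these forces $(M,g)$ to be isometric to the exterior of
a round ball in $\R^3$.
\end{thm}

We take three facts about the $p$-Laplacian from the literature. All three are
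also used in \cite{HMT}, and none involves the scalar curvature or the mass.
\begin{enumerate}
\item[(P1)] Up to the boundary, $u$ is locally $C^{1,\beta}$, and it is smooth
where $\nabla u\ne0$. The comparison principle, the strong maximum principle
and the Hopf lemma hold \cite{DiB,HKM,Lieb,Tolk}. In particular,
$u:M\to[0,1)$ is proper, $\{u=0\}=\p M$, and the regular values form an open
subset of $[0,1)$ containing $0$.

\item[(P2)] Let $\Omega\subset M$ be a smooth compact domain and $0<\e\le1$.
The equation
\begin{equation}\label{e-v}
\dv\big((|\nabla v|^2+\e^2)^{\frac{p-2}2}\nabla v\big)=0
\end{equation}
has a solution $v_\e$ with $v_\e=u$ on $\p\Omega$. It is smooth in the interior
and bounded in some $C^{1,\beta}(\Omega)$ independently of $\e$
\cite{DiB,Lieb}. By compactness and uniqueness, $v_\e\to u$ in $C^1(\Omega)$
as $\e\to0$.

\item[(P3)] If $(M,g)$ is asymptotically flat, then $u$ exists and
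$u=1-c|x|^{-a}+o_1(|x|^{-a})$ \cite[Theorems 1.1 and 3.1]{BFM}. The subscript
means that the gradient of the error is $o(|x|^{-a-1})$.
\end{enumerate}

To describe the monotone quantities, set
\[
r=\Big(\frac c{1-u}\Big)^{\frac1a},\qquad
k=\frac{|\nabla r|}r=\frac{|\nabla u|}{a(1-u)},\qquad
\Sigma(t)=\{r=t\}=\{u=1-ct^{-a}\}
\]
for $t\ge t_0:=c^{1/a}$, so that $\Sigma(t_0)=\p M$. Call $t$ \emph{regular} if
$\nabla u\neq0$ on $\Sigma(t)$. For such $t$, the quantities of \cite{HMT} and
\cite{AMMO} can be written as
\begin{gather*}
\cA(t)=t\Big(8\pi-\int_{\Sigma(t)}Hk\Big),\qquad
\cB(t)=t\Big(4\pi-\int_{\Sigma(t)}k^2\Big),\\
D(t)=t^{-1-a}\big((1+2a)\cB(t)-a\cA(t)\big),\qquad F(t)=\cA(t)-\cB(t).
\end{gather*}
In the asymptotically flat case, (P3) says that $r=|x|+o_1(|x|)$. Hence all
large $t$ are regular, the surfaces $t^{-1}\Sigma(t)$ are radial graphs
converging in $C^1$ to the unit sphere, and
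\begin{equation}\label{e-infty}
\sup_{\Sigma(t)}|tk-1|\to0,\qquad \cB(t)=o(t)\qquad\text{as }t\to\infty.
\end{equation}

\begin{thm}\label{t-mono}
Assume $(*)$, let $u$ solve \eqref{e-u}, and let $t_1<t_2$ be regular.
\begin{enumerate}
\item[(i)] $D(t_1)\ge D(t_2)$ and $F(t_1)\le F(t_2)$. If $D(t_1)=D(t_2)$, then
$\{t_1<r<t_2\}$ is isometric to a round annulus in $\R^3$.
\end{enumerate}
Suppose in addition that $(M,g)$ is asymptotically flat.
\begin{enumerate}
\item[(ii)] $D(t_1)\ge0$, that is, $(1+2a)\cB(t_1)\ge a\cA(t_1)$. Equality
holds exactly when $\{r>t_1\}$ is isometric to the exterior of a round ball in
$\R^3$.
\item[(iii)] $\cB(t_1)\le\cB(t_2)$ and $\cA(t_1)\le\cA(t_2)$. If either is an
equality, then $\{r>t_1\}$ is isometric to the exterior of a round ball in
$\R^3$.
\end{enumerate}
\end{thm}

For $p\le2$, these results are Theorems 1.1 and 1.2 of \cite{HMT}, together
with the monotonicity of $F$ from \cite{AMMO}. The wider range of $p$ is not
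new: Xia--Yin--Zhou \cite{XYZ} and, for minimal boundary, Mazurowski--Yao
\cite{MY1} proved versions modeled on Schwarzschild manifolds for $1<p<3$.

Among the four quantities, only $\cB$ is free of second derivatives of $u$. By
the coarea formula it is a locally integrable function of $t$, however large
the set of critical values may be. We obtain Theorem \ref{t-mono} from a single
property of this function.

\begin{thm}\label{t-concave}
Assume $(*)$ and let $u$ solve \eqref{e-u}. There is a continuous concave
function $\Theta$ on $[t_0^{1+a},\infty)$ such that $\cB(t)=\Theta(t^{1+a})$
for almost every $t$ and for every regular $t$.
\end{thm}

Up to positive constant factors, $D$ is the slope of the tangent line to
$\Theta$, and $F$ is its intercept.

We now compare the proof with earlier ones. In \cite{AMMO,HMT,XYZ}, each
monotone quantity is given a counterpart on the level sets of $v_\e$, which is
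shown to be almost monotone and to converge. In \cite{HMT} this is done for $D$
and again for $\cB$, the second time with an additional integral estimate on
$\Delta v_\e/|\nabla v_\e|$. The monotonicity of $F$ and an asymptotic bound on
the Hawking mass are then imported from \cite{AMMO}.
Benatti--Pluda--Pozzetta \cite{BPP} work on the level sets of $u$ itself, after
showing that almost all of them are curvature varifolds obeying a Gauss--Bonnet
type theorem. Here we remove all second derivatives of $v_\e$ by completing a
square \emph{before} taking the limit. This leaves one integral inequality,
which is stable under $C^1$ convergence. No approximate monotone quantities,
uniform second derivative estimates or varifolds are needed. At infinity, a
pointwise inequality for the Jacobian of a Gauss map replaces the Hawking mass
estimate. These two steps are the contribution of this paper.

The other ingredients are known, and we include their proofs. Lemma \ref{l-div}
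is a form of Stern's identity \cite{Stern}, as used in \cite{AMMO,HMT}. A
cut-off in $|\nabla v|$ whose error has a favorable sign is used in
\cite{AMO,AMMO}. The connectedness of level sets goes back to \cite{HI}; see
also \cite{AMMO}. Without critical points, Theorem \ref{t-concave} restates the
relations $D=t^{-a}\cB'$ and $D'\le0$ of \cite{HMT}, and the point that one
second order differential inequality governs all these quantities is made in
\cite{MY1}. Closest to Section \ref{s-concave} is \cite{MY2}, where $F$ is
averaged to an integral of the form $\int\zeta(u)|\nabla u|^3$, whose
monotonicity is deduced from the approximate formula of \cite{AMMO}.

Section \ref{s-smooth} contains the computations on regular level sets.
Theorems \ref{t-concave} and \ref{t-mono} are proved in Section
\ref{s-concave}. The limits at infinity are estimated in Section \ref{s-asy},
and Theorem \ref{t-mass} follows in Section \ref{s-mass}.

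\section{Relating $\cA$, $D$ and $F$ to $\cB$}\label{s-smooth}

Let $v$ solve \eqref{e-v} with $\e\ge0$, so that $v=u$ is allowed, and let
$w=|\nabla v|$. Where $w>0$, the level sets of $v$ have unit normal
$\nu=\nabla v/w$, mean curvature $H=\dv\nu$, Gauss curvature $K$, and second
fundamental form $A$ with traceless part $\mathring A$. Writing $\wn$ for the
tangential gradient, define
\begin{gather*}
\alpha=\frac{(3-p)w^2+\e^2}{(p-1)w^2+\e^2},\qquad X=\wn w-Hw\nu,\\
E=|\wn\log w|^2+\tfrac12\big(\cS+|\mathring A|^2\big)\ge0.
\end{gather*}
The function $\alpha$ lies between $1$ and $a$, and it equals $a$ if $\e=0$.

\begin{lma}\label{l-div}
On $\{w>0\}$ we have
\begin{gather}
2\nu(w)=-(1+\alpha)Hw,\qquad \dv(w\nabla v)=-\alpha Hw^2,\label{e-first}\\
w^{-1}\dv X=E-K+\tfrac14(1+2\alpha)H^2,\label{e-second}\\
\la X,\nabla w\ra\ge0,\qquad \dv X\ge w\Ric(\nu,\nu).\label{e-signs}
\end{gather}
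\end{lma}

\begin{proof}
Expanding $\dv\big(w(w^2+\e^2)^{(p-2)/2}\nu\big)=0$ gives
\[
Hw+\frac{(p-1)w^2+\e^2}{w^2+\e^2}\,\nu(w)=0,
\]
which is the first identity in \eqref{e-first}. The second follows from
$\dv(w^2\nu)=2w\nu(w)+Hw^2$. We also get
\[
\la X,\nabla w\ra=|\wn w|^2+\tfrac12(1+\alpha)H^2w^2\ge0.
\]
Now $X=w(\nabla_\nu\nu-H\nu)$, and
$\dv(\nabla_\nu\nu-H\nu)=\Ric(\nu,\nu)+|A|^2-H^2$ by the Ricci identity. Hence
\[
w^{-1}\dv X=\Ric(\nu,\nu)+|\mathring A|^2+|\wn\log w|^2+\tfrac12\alpha H^2 .
\]
This proves \eqref{e-signs}. Substituting the Gauss equation
$2\Ric(\nu,\nu)=\cS-2K+\frac12H^2-|\mathring A|^2$ gives \eqref{e-second}.
\end{proof}

\begin{lma}\label{l-conn}
Let $\Omega$ be either $M$ or a smooth compact domain such that no component of
$M\setminus\Omega$ is precompact. Let $v$ solve \eqref{e-v} in $\Omega$, and let
$\Sigma$ be a compact regular level set of $v$ disjoint from $\p\Omega$. Then
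$\Sigma$ is connected, and so $\int_\Sigma K\le4\pi$.
\end{lma}

\begin{proof}
Suppose $\Sigma_1$ and $\Sigma_2$ are distinct components. Since
$H_2(M,\p M)=0$, each is homologous to a multiple of $\p M$. So one of
$\Sigma_1$, $\Sigma_2$, $\Sigma_1\cup\Sigma_2$ is null-homologous mod $2$, and
is therefore the boundary of a compact region $G$ in the interior of $M$. A
component of $M\setminus\Omega$ misses $\p G$ and cannot lie in $G$. Thus
$G\subset\Omega$. By the maximum principle $v$ is constant on $G$, although
$\nabla v\ne0$ on $\p G$. This contradiction shows that $\Sigma$ is connected,
and the Gauss--Bonnet theorem gives the bound.
\end{proof}

We return to $u$. For $0\le s<1$ let
\[
y(s)=\int_{\{u=s\}}|\nabla u|^2\,d\mathcal H^2,\qquad
\lambda(s)=\frac1{a(1-s)}.
\]
By the coarea formula, $y$ is locally integrable and
\begin{equation}\label{e-coarea}
\int_0^1\zeta y\,ds=\int_M\zeta(u)|\nabla u|^3\qquad
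\text{for }\zeta\in C_c(0,1).
\end{equation}
We always relate the variables by $s=1-ct^{-a}$ and $z=t^{1+a}$. A prime means
$d/dt$ on $\cB$ and $F$, and $d/ds$ on $y$ and $\lambda$. We have
$\cB=t(4\pi-\lambda^2y)$, $ds/dt=1/(\lambda t)$ and $\lambda'=a\lambda^2$. The
chain rule therefore gives, in the sense of distributions,
\begin{equation}\label{e-chain}
\cB'=4\pi-(1+2a)\lambda^2y-\lambda y',\qquad
(1+a)^2t^{1+2a}\frac{d^2\cB}{dz^2}=t\cB''-a\cB'=-aQ,
\end{equation}
where
\begin{equation}\label{e-Qdef}
Q=4\pi+a^{-1}\big(y'+(1+2a)\lambda y\big)' .
\end{equation}

\begin{lma}\label{l-rel}
On the set of regular $t$, the function $\cB$ is smooth and
\begin{gather}
D=t^{-a}\cB',\qquad aF=(1+a)\cB-t\cB',\label{e-DF}\\
F'=Q=\Big(4\pi-\int_{\Sigma(t)}K\Big)+\int_{\Sigma(t)}E
+(1+2a)\int_{\Sigma(t)}\Big(\frac H2-k\Big)^2.\label{e-Q}
\end{gather}
Each of the three terms on the right of \eqref{e-Q} is nonnegative.
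\end{lma}

\begin{proof}
The flux of a vector field $Y$ through $\{u=s\}$ has $s$-derivative
$\int_{\{u=s\}}w^{-1}\dv Y$. Taking $Y=w\nabla u$ and then $Y=X$, we obtain from
Lemma \ref{l-div}
\[
a^{-1}y'=-\int_{\Sigma(t)}Hw,\qquad
a^{-1}y''=\int_{\Sigma(t)}\Big(E-K+\frac{1+2a}4H^2\Big).
\]
Since $k=\lambda w$, the first formula and \eqref{e-chain} give
$\cB'=4\pi-(1+2a)\int k^2+a\int Hk$, which yields \eqref{e-DF}. Differentiating,
$aF'=a\cB'-t\cB''=aQ$. Finally $a^{-1}(\lambda y)'=\int(k^2-Hk)$, so
\eqref{e-Qdef} becomes \eqref{e-Q}. The signs follow from $E\ge0$ and Lemma
\ref{l-conn}.
\end{proof}

\begin{lma}\label{l-rigid}
Let $t_1$ be regular and $t_1<t_2\le\infty$. If $Q=0$ at all regular
$t\in[t_1,t_2)$, then $\{t_1\le r<t_2\}$ is isometric to
$\{x\in\R^3:t_1\le b|x|<t_2\}$ for some $b>0$.
\end{lma}

\begin{proof}
Let $T\in(t_1,t_2]$ be maximal such that every $t\in[t_1,T)$ is regular. By
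\eqref{e-Q}, the level sets in $\{t_1\le r<T\}$ are spheres, and there $\cS=0$,
$\mathring A=0$, $\wn w=0$ and $H=2k$. Then \eqref{e-first} reads
$\nu(\log w)=-(1+a)\nu(\log r)$. So $|\nabla r|=wr^{1+a}/(ac)$ is a constant
$b>0$ on this region. The function $\rho=r/b$ has unit gradient, and its level
sets have both principal curvatures equal to $k=1/\rho$. Hence
$g=d\rho^2+\rho^2\gamma$ for a fixed metric $\gamma$ on $S^2$. Since $\cS=0$,
the metric $\gamma$ has curvature $1$.

It remains to see that $T=t_2$. If not, the set $Z$ of critical points on
$\Sigma(T)$ is closed and nonempty. As $|\nabla r|=b$ on $\{t_1\le r<T\}$, no
point of $Z$ is in the closure of $\{r<T\}$. So each point of $Z$ is an interior
local minimum of $u$, and $u$ is constant near it by the strong maximum
principle. Thus $Z$ is also open, which is impossible because $M$ is connected.
\end{proof}

\section{Concavity of $\cB$ via test functions}\label{s-concave}

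\begin{proof}[Proof of Theorem \ref{t-concave}]
It is enough to show that the distribution $Q$ is nonnegative. Indeed, by
\eqref{e-chain}, $\cB$ then agrees almost everywhere with a concave function of
$z$. By continuity the two agree on the relatively open set of regular $t$,
which contains $t_0$.

Fix $0\le\varphi\in C_c^\infty(0,1)$. By \eqref{e-Qdef} and \eqref{e-coarea}, we
must prove that
\begin{equation}\label{e-goal}
\int_M\zeta(u)|\nabla u|^3\le4\pi\int_0^1\varphi,\qquad\text{where }\
\zeta=a^{-1}\big((1+2a)\lambda\varphi'-\varphi''\big).
\end{equation}
Choose $s_1<1$ with $\operatorname{supp}\varphi\subset(0,s_1)$, and a smooth
compact domain $\Omega\supset\{u\le s_1\}$. Add to $\Omega$ all precompact
components of its complement. Let $v=v_\e$ be given by (P2), and use the
notation of Lemma \ref{l-div} for $v$. On $\p\Omega$ we have $v=0$ or
$v\ge s_1$, so $v^{-1}(\operatorname{supp}\varphi)$ is a compact subset of the
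interior of $\Omega$. Below, an integral with no domain is taken over
$\Omega\cap\{w>0\}$, and functions of $s$ in it are evaluated at $v$.

Let $\eta$ be smooth and nondecreasing, with $\eta=0$ near $0$ and $\eta=1$ on
$[1,\infty)$. For $j\ge1$, the field $\eta(jw)\varphi(v)X$ is smooth and has
compact support in the interior of $\Omega$. Since $\la X,\nabla w\ra\ge0$ and
$\la X,\nabla v\ra=-Hw^2$, the divergence theorem gives
\[
\int\eta(jw)\big(\varphi\dv X-\varphi'Hw^2\big)\le0.
\]
For fixed $\e$, the term $\varphi\dv X$ is bounded below by \eqref{e-signs}. The
term $\varphi'Hw^2$ is bounded, because $|H|w\le2|\nabla^2v|$ by
\eqref{e-first}. Let $j\to\infty$. By Fatou's lemma, $\varphi\dv X$ is
integrable and $\int\varphi\dv X\le\int\varphi'Hw^2$. We evaluate the left side
by the coarea formula. Since $v$ is smooth, almost all of its level sets are
regular, and \eqref{e-second} and Lemma \ref{l-conn} apply to them. The result
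is
\begin{equation}\label{e-stern}
\int\Big(\frac{1+2\alpha}4\,\varphi H^2w-\varphi'Hw^2\Big)
\le4\pi\int_0^1\varphi.
\end{equation}

We now eliminate $H$. Let $\psi=a^{-1}\big((1+2a)\lambda\varphi-\varphi'\big)$,
so that
\begin{equation}\label{e-psi}
\varphi'+a\psi=(1+2a)\lambda\varphi,\qquad
\psi'-(1+2a)\lambda^2\varphi=\zeta.
\end{equation}
The field $\psi(v)w\nabla v$ is $C^1$ with compact support, and its derivative
vanishes where $w=0$. Hence $\int(\psi'w^3-\alpha\psi Hw^2)=0$ by
\eqref{e-first}. Adding this to \eqref{e-stern} gives
\begin{equation}\label{e-sum}
\int\Big(\psi'w^2+\Big[\frac{1+2\alpha}4\,\varphi H^2
-(\varphi'+\alpha\psi)Hw\Big]\Big)w\le4\pi\int_0^1\varphi.
\end{equation}
Let $C$ denote constants depending only on $p$ and $\varphi$. Since
$\varphi\ge0$, Taylor's formula gives
$(\varphi')^2\le2\varphi\sup|\varphi''|$, and so $\psi^2\le C\varphi$. Where
$\varphi>0$, completing the square in $H$ shows that the square bracket in
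\eqref{e-sum} is at least
\[
-\frac{(\varphi'+\alpha\psi)^2}{(1+2\alpha)\varphi}\,w^2
=-\frac{\big((1+2a)\lambda\varphi+(\alpha-a)\psi\big)^2}{(1+2\alpha)\varphi}\,w^2
\ge-\big((1+2a)\lambda^2\varphi+C|\alpha-a|\big)w^2.
\]
Where $\varphi=0$ the bracket vanishes, so the last bound holds there too.
Moreover,
\[
|\alpha-a|\,w^2=\frac{|1-a|\,\e^2w^2}{(p-1)w^2+\e^2}\le C\e^2.
\]
In view of \eqref{e-psi}, inequality \eqref{e-sum} therefore implies
\[
\int_\Omega\zeta(v_\e)|\nabla v_\e|^3
\le4\pi\int_0^1\varphi+C\e^2\int_\Omega|\nabla v_\e|.
\]
As $v_\e\to u$ in $C^1(\Omega)$, this proves \eqref{e-goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-mono}]
Put $z_i=t_i^{1+a}$. At regular $t$, \eqref{e-DF} says that
\[
D=(1+a)\Theta'(z),\qquad F=\frac{1+a}a\big(\Theta(z)-z\Theta'(z)\big).
\]

(i) For a concave function of $z>0$, the slope of the tangent line is
nonincreasing and its intercept at $z=0$ is nondecreasing. If $D(t_1)=D(t_2)$,
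then $\Theta$ is affine on $[z_1,z_2]$. By \eqref{e-chain}, Lemma \ref{l-rigid}
applies.

(ii) By \eqref{e-infty}, $\Theta(z)=o(z)$ as $z\to\infty$. A concave function
with this property is nondecreasing, so $D(t_1)\ge0$. If $D(t_1)=0$, then
$\Theta$ is constant on $[z_1,\infty)$, and Lemma \ref{l-rigid} applies on
$[t_1,\infty)$. Conversely, suppose that $\{r>t_1\}$ is isometric to
$\{|x|>R\}\subset\R^3$. By the comparison principle, $1-u$ is a multiple of
$|x|^{-a}$ there. Then $k=1/|x|$ and $H=2/|x|$, so $\cA(t_1)=\cB(t_1)=D(t_1)=0$.

(iii) Both $\cB$ and $F$ are nondecreasing, hence so is $\cA=\cB+F$. Either
equality implies $\Theta(z_1)=\Theta(z_2)$. Then $\Theta$ is constant on
$[z_1,z_2]$, so $D(t_1)=0$ and (ii) applies.
\end{proof}

\section{Behavior at infinity}\label{s-asy}

In this section $(M,g)$ is asymptotically flat, $t$ is large, and integrals are
over $\Sigma(t)$. As in \cite[Section 7]{HI}, the mass appears as the first
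order correction to Willmore's inequality $\int H^2\ge16\pi$. We find this
correction by running the classical Gauss map proof of that inequality in an
orthonormal frame. The expression of the mass through such a frame is standard;
compare \cite{Bartnik}.

\begin{lma}\label{l-gauss}
There is a function $\mu=O(t^{-1-\sigma})$ on $\Sigma(t)$ such that, as
$t\to\infty$,
\[
\int\mu\to8\pi\m\qquad\text{and}\qquad
16\pi\le\int(H^2+2H\mu)+O(t^{-2\sigma}).
\]
\end{lma}

\begin{proof}
We sum over repeated indices. Let $e_i=(g^{-1/2})_{ij}\p_j$, where $g^{-1/2}$
is the positive square root of the matrix $(g^{ij})$. This frame is orthonormal,
$|\nabla e_i|=O(|x|^{-1-\sigma})$, and
\[
\dv e_i=\p_j(g^{-1/2})_{ij}+e_i\big(\log\sqrt{\det g}\big)
=-\tfrac12(g_{ij,j}-g_{jj,i})+O(|x|^{-1-2\sigma}).
\]
Write $\nu=N^ie_i$ and set $\mu=-N^i\dv e_i$. Up to an error
$O(t^{1-2\sigma})$, the integral $\int\mu$ is half the Euclidean flux of
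$(g_{ij,j}-g_{jj,i})\p_i$ through $\Sigma(t)$. The Euclidean divergence of this
field is $\cS+O(|x|^{-2-2\sigma})$, which is integrable. So the flux has the
same limit $16\pi\m$ as on coordinate spheres.

The map $N=(N^1,N^2,N^3):\Sigma(t)\to S^2$ is uniformly close to $x/|x|$, and
hence has degree one. The frame identifies its differential with the
endomorphism
\[
P(Y)=Y(N^i)e_i=\nabla_Y\nu-N^i\nabla_Ye_i
\]
of $T\Sigma(t)$. Thus $\int\det P=4\pi$. Since $|N|=1$, the same formula maps
all of $TM$ into $T\Sigma(t)$. The trace of $P$ can therefore be computed on
$TM$:
\[
\tr P=e_i(N^i)=\dv\nu-N^i\dv e_i=H+\mu.
\]
In an orthonormal basis of $T\Sigma(t)$ we have
$P_{12}-P_{21}=O(t^{-1-\sigma})$, because $A$ is symmetric. Every real
$2\times2$ matrix satisfies
\[
4\det P\le(\tr P)^2+(P_{12}-P_{21})^2.
\]
Integrating this over $\Sigma(t)$, whose area is $O(t^2)$, proves the lemma.
\end{proof}

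\begin{prop}\label{p-asy}
As $t\to\infty$,
\[
\limsup\cB(t)\le4\pi(3-p)\m,\qquad \limsup\cA(t)\le4\pi(5-p)\m.
\]
\end{prop}

\begin{proof}
Let $h=\frac H2-k$, and let $\bar k$ be the mean value of $k$ on $\Sigma(t)$. By
Lemma \ref{l-gauss},
\[
\frac Ft=4\pi-\frac14\int H^2+\int h^2
\le\int h^2+\int h\mu+\int(k-\bar k)\mu+\bar k\int\mu+O(t^{-2\sigma}).
\]
The metrics induced on $\Sigma(t)$ by $t^{-2}g$ are uniformly equivalent to the
round one. So the Poincar\'e inequality and \eqref{e-infty} give
\[
\int(k-\bar k)^2\le Ct^2\int|\wn k|^2\le C'\int|\wn\log k|^2\le C'\int E,
\]
with constants independent of $t$. Since $\int\mu^2=O(t^{-2\sigma})$, Young's
inequality yields
\[
\int h\mu+\int(k-\bar k)\mu\le2a\int h^2+\int E+O(t^{-2\sigma}).
\]
By \eqref{e-Q}, it follows that $F/t\le F'+\bar k\int\mu+O(t^{-2\sigma})$. As
$t\bar k\to1$ and $\sigma>\frac12$, we conclude that
\[
F-tF'\le8\pi\m+o(1).
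\]

Fix $\tilde\m>\m$. For large $t$ we have $-(F/t)'\le8\pi\tilde\m\,t^{-2}$. Also
$aF\le(1+a)\cB=o(t)$, by \eqref{e-DF} and $\cB'\ge0$. Integrating from $t$ to
$\infty$ gives $F(t)\le8\pi\tilde\m$ for large $t$. By \eqref{e-DF} again,
\[
-(t^{-1-a}\cB)'=at^{-2-a}F\le8\pi a\tilde\m\,t^{-2-a}.
\]
A second integration gives
$\cB(t)\le\frac a{1+a}8\pi\tilde\m=4\pi(3-p)\tilde\m$. Hence also
$\cA(t)=\cB(t)+F(t)\le4\pi(5-p)\tilde\m$ for large $t$. Now let
$\tilde\m\downarrow\m$.
\end{proof}

\section{Application to the mass}\label{s-mass}

\begin{proof}[Proof of Theorem \ref{t-mass}]
The value $t_0=c^{1/a}$ is regular, and $k=|\nabla u|/a$ on $\Sigma(t_0)=\p M$.
So \eqref{e-m1}, \eqref{e-m2} and \eqref{e-m3} are the statements
\[
D(t_0)\ge0,\qquad \cA(t_0)\le4\pi(5-p)\m,\qquad \cB(t_0)\le4\pi(3-p)\m.
\]
The first, with its equality case, is Theorem \ref{t-mono}(ii). The other two
follow from Theorem \ref{t-mono}(iii) and Proposition \ref{p-asy}. If one of
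them is an equality, then $\cA$ or $\cB$ is constant on the set of regular $t$.
By Theorem \ref{t-mono}(iii), $(M,g)$ is then isometric to the exterior of a
round ball in $\R^3$.
\end{proof}

\end{document}
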